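# A short proof of uniform inviscid damping and enhanced dissipation for monotone shear flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jia proved Gevrey bounds uniform in the viscosity, and enhanced dissipation in $L^2$, for the Navier–Stokes equations on $\mathbb T\times\mathbb R$ linearized at a spectrally stable monotone shear flow. We give a short self-contained proof that needs no Green's function estimates and no representation formula. We show that the $L^2$ decay estimate survives small perturbations of the equation, and that conjugation by a suitably flattened Gevrey weight is such a perturbation. The argument also gives enhanced dissipation in the Gevrey norm.

## 1. Introduction

### 1.1. The theorem

For $k\in\mathbb Z\setminus\{0\}$ and $\nu>0$, consider
$$
\partial_t\omega_k+\nu(k^2-\partial_y^2)\omega_k+ikb\,\omega_k-ikb''\psi_k=0,\qquad(\partial_y^2-k^2)\psi_k=\omega_k,\qquad y\in\mathbb R. \tag{1}
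$$
We write $\|\cdot\|$ for the $L^2(\mathbb R)$ norm, $\langle\xi\rangle=(1+\xi^2)^{1/2}$ and $\langle k,\xi\rangle=(1+k^2+\xi^2)^{1/2}$. The Fourier transform is unitary.

We use the following hypotheses, both contained in [J, Assumption 1.1].

**(H1)** For some $\sigma\in(0,1)$,
$$
\sigma\le b'\le\sigma^{-1},\qquad \operatorname{supp}b''\subset[-\sigma^{-1},\sigma^{-1}],\qquad |\widehat{b''}(\xi)|\le\sigma^{-1}e^{-\sigma\langle\xi\rangle^{1/2}}.
$$

**(H2)** For every $k\in\mathbb Z\setminus\{0\}$, the operator $L_k=b-b''(\partial_y^2-k^2)^{-1}$ has no eigenfunction in $L^2(\mathbb R)$.

In the variable $v=b(y)$, define the profiles
$$
F_k(t,v)=e^{iktv}\omega_k(t,y),\qquad\Phi_k(t,v)=e^{iktv}\psi_k(t,y),\qquad F_{0k}=F_k(0,\cdot).
$$

**Theorem.** *Assume (H1) and (H2). There are $\delta_0>0$, depending only on $\sigma$, and $\nu_0,c_0\in(0,1)$, $C_0<\infty$, depending only on $b$, with the following property. For $0<\nu<\nu_0$, $k\in\mathbb Z\setminus\{0\}$, $0\le\delta\le\delta_0$ and $t\ge0$, every solution $\omega_k\in C([0,\infty);L^2)$ of (1) satisfies*
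$$
\begin{aligned}
&\big\|e^{\delta\langle k,\xi\rangle^{1/2}}\widehat{F_k}(t,\xi)\big\|+\big\|\langle k,\xi-kt\rangle^2e^{\delta\langle k,\xi\rangle^{1/2}}\widehat{\Phi_k}(t,\xi)\big\|\\
&\qquad\le C_0\,e^{-c_0\nu^{1/3}|k|^{2/3}t}\,e^{-\nu k^2t}\,\big\|e^{\delta\langle k,\xi\rangle^{1/2}}\widehat{F_{0k}}(\xi)\big\|.
\end{aligned}\tag{2}
$$

This contains all three estimates of Jia's main theorem [J, Theorem 1.3]. His enhanced dissipation estimate is the bound on $F_k$ with $\delta=0$. His two Gevrey estimates are (2) without the factor $e^{-c_0\nu^{1/3}|k|^{2/3}t}$. As in [J], the range of $\delta$ depends only on $\sigma$. The remark at the end of Section 6 compares the other constants.

### 1.2. Previous work

To my knowledge, the only earlier proof of the uniform Gevrey estimates is Jia's. It establishes:

- pointwise and Gevrey bounds for the Green's function of a generalized Airy operator;
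- a limiting absorption principle;
- Gevrey bounds for the spectral density, and a representation formula;
- a quantitative Gearhart–Prüss theorem.

It then estimates the resulting oscillatory integrals through several decompositions of their singular kernels.

Related results are known at finite regularity. Grenier, Nguyen, Rousset and Soffer [GNRS] used Mourre's method to obtain spectrally localized estimates for a class of mixing layers. Chen, Wei and Zhang [CWZ] proved resolvent and space-time estimates for monotone flows in a channel; see [LSZ] for a summary and refinements. Li and Zhao [LZ] proved enhanced dissipation and time-integrated inviscid damping on $\mathbb T\times\mathbb R$, at $L^2$ regularity in $y$, by constructing a wave operator. These papers address difficulties absent here, such as boundaries or nonlinearity, but do not give the Gevrey bounds.

### 1.3. What is new

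The statement gains the enhanced dissipation factor for $\delta>0$. The main contribution is the proof, which rests on three observations.

1. One positive commutator inequality, in a norm $X$ that measures both mixing and dissipation, replaces all analysis of the Airy equation. It also supplies the radiation condition in the inviscid limit. This gives a uniform resolvent bound from $X^*$ to $X$ (Sections 3 and 4).
2. That bound implies decay for every function that solves the equation up to an error of small relative size from $X$ to $X^*$ (Section 5).
3. The Gevrey weight is equivalent to a weight with arbitrarily small logarithmic derivative. Conjugating by the latter produces only such an error (Section 6).

The underlying techniques have well-known sources. The multiplier is a ghost weight in the sense of Alinhac [Al], of the kind used for shear flows in [Z, BVW, DWZ, LZ]. Proving a limiting absorption principle by contradiction is classical [Ag] and is also done in [J]. The splitting in Section 5 follows [CLWZ, CWZ], and the weights in time are in the spirit of [HS, W]. The conjugation is a Fourier-side version of the Combes–Thomas argument [CT]. Commutators were used to pass from low norms to Gevrey norms in [J0, IJ, J].

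No result from these papers is used in the proof.

## 2. Set-up

Throughout, $C$ and the constants implicit in $\lesssim$ depend only on $\sigma$. We write $(f,g)=\int f\bar g\,dv$ and $D=-i\partial_v$, set $\|w\|_{H^s}=\|\langle\xi\rangle^s\hat w\|$, and denote the Schwartz class by $\mathcal S$.

### 2.1. The coefficients

Define $a(b(y))=b'(y)^2$ and $\beta(b(y))=b''(y)$. Then $\sigma^2\le a\le\sigma^{-2}$ and $a'=2\beta$, and $\beta$ is supported in an interval of length at most $2\sigma^{-2}$. On functions of $v$,
$$
\partial_y^2=a\partial_v^2+\beta\partial_v=\partial_v\,a\,\partial_v-\beta\partial_v .
$$
The next lemma is an instance of the standard fact that Gevrey classes are stable under inversion and composition.

**Lemma 1.** *There is $\delta_0=\delta_0(\sigma)\in(0,1)$ such that $|\hat\beta(\xi)|\lesssim e^{-2\delta_0|\xi|^{1/2}}$.*

*Proof.* Fourier inversion and (H1) give, with $C_1=C_1(\sigma)$,
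$$
\|b^{(j+1)}\|_\infty\le4\sigma^{-2j-1}(2j-1)!\le C_1^j(j!)^2\qquad(j\ge1).
$$
Fix $n\ge1$ and $y_0\in\mathbb R$, and let $Q$ be the Taylor polynomial of $b'$ at $y_0$ of degree $n$. For $1\le j\le n$, its $j$-th coefficient has modulus at most $(C_1n)^j$. Hence $\sigma/2\le|Q|\le2/\sigma$ on the complex disc of radius $R=\sigma/(4C_1n)$ about $y_0$.

Since $\partial_v=(1/b')\partial_y$, we have $a^{(n)}(b(y_0))=[(Q^{-1}\partial_y)^nQ^2](y_0)$. Apply Cauchy's estimate $n$ times, shrinking the radius by $R/n$ each time. With $C_2=C_2(\sigma)$, this gives
$$
\|a^{(n)}\|_\infty\le4\sigma^{-2}\Big(\frac{2n}{\sigma R}\Big)^n\le(C_2n^2)^n .
$$
Therefore $|\xi|^{n-1}|\hat\beta(\xi)|\lesssim(C_2n^2)^n$. If $|\xi|\le eC_2$, take $n=1$. Otherwise take $n=\lfloor(|\xi|/(eC_2))^{1/2}\rfloor$, which gives $|\hat\beta(\xi)|\lesssim|\xi|e^{-n}$. ∎

### 2.2. The equation

By complex conjugation we may assume $k\ge1$. Put
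$$
\epsilon=\nu/k\in(0,1),\qquad\tau=kt,\qquad f(\tau,v)=e^{\nu k^2t}\omega_k(t,y),
$$
$$
P=iv-\epsilon\partial_y^2,\qquad G=(\partial_y^2-k^2)^{-1},\qquad K=i\beta G .
$$
Then (1) becomes
$$
(\partial_\tau+P-K)f=0. \tag{3}
$$

In the variable $y$, the operator $G$ is the Fourier multiplier $-(k^2+\xi^2)^{-1}$. The change of variable $v=b(y)$ preserves $\mathcal S$. Up to constants, it also preserves the $H^s$ norms for $s=0,1,2$ and, by duality, for $s=-1$. Thus
$$
\|Gw\|_{H^1}+k\|Gw\|\lesssim\|w\|_{H^{-1}},\qquad\|\langle k,D\rangle^2Gw\|\lesssim\|w\|. \tag{4}
$$

We use only qualitative well-posedness. The function $e^{iktb}\omega_k$ solves a heat equation in $y$ with lower-order terms. These terms map $\langle y\rangle^{-j}H^n$ to $\langle y\rangle^{-j}H^{n-1}$ for all integers $j,n\ge0$, locally uniformly in $t$. By Duhamel's formula and Picard iteration, (3) is well posed in $C([0,\infty);L^2)$, and Schwartz data give solutions in $C^1([0,\infty);\mathcal S)$. The same holds with $K$ omitted. By density, it suffices to prove the theorem for Schwartz data.

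### 2.3. The norm

Define
$$
\rho(\xi)^2=\langle\xi\rangle^{-3/2}+\epsilon^{1/3}+\epsilon\xi^2,\qquad\|w\|_X=\|\rho\hat w\|,\qquad\|w\|_{X^*}=\|\rho^{-1}\hat w\| .
$$
The three terms of $\rho^2$ measure inviscid damping, enhanced dissipation and ordinary dissipation. The definition gives
$$
\|w\|_{H^{-3/4}}\le\|w\|_X,\qquad\|w\|_{H^{-1}}\lesssim\|w\|_{X^*}\le\|w\|_{H^1},\qquad\|w\|_{X^*}\le\epsilon^{-1/3}\|w\|_X. \tag{5}
$$
Together with (4), this yields
$$
\|Kw\|_{X^*}\le\|Kw\|_{H^1}\lesssim\|w\|_{H^{-1}}\le\min(\|w\|,\|w\|_X). \tag{6}
$$

## 3. A positive commutator

Let $\mu(\xi)=\int_0^\xi\langle s\rangle^{-3/2}ds$, so that $|\mu|\le3$. For $0\le\epsilon<1$ set
$$
m_\epsilon(\xi)=7\sigma^{-4}+\mu(\xi)+\mu(\epsilon^{1/3}\xi).
$$
Then $1\le m_\epsilon\lesssim1$. We also write $m_\epsilon$ for the operator $m_\epsilon(D)$.

**Lemma 2.** *For $w\in\mathcal S$,*
$$
\operatorname{Re}(Pw,m_\epsilon w)\ge\big(\tfrac12-C\epsilon^{1/3}\big)\|w\|_X^2 .
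$$

*Proof.* Multiplication by $iv$ acts as $-\partial_\xi$ on the Fourier side. Integrating by parts,
$$
\operatorname{Re}(Pw,m_\epsilon w)=\tfrac12\int m_\epsilon'|\hat w|^2d\xi+\epsilon\operatorname{Re}(aw',m_\epsilon w')+\epsilon\operatorname{Re}(\beta w',m_\epsilon w).
$$
Since $|m_\epsilon-7\sigma^{-4}|\le6$, the second term is at least $\epsilon(7\sigma^{-2}-6\sigma^{-2})\|w'\|^2\ge\epsilon\|w'\|^2$. The third has modulus at most $C\epsilon\|w'\|\|w\|\le C\epsilon^{1/3}\|w\|_X^2$. Finally, the inequality $\langle x\rangle^{-3/2}+x^2\ge1$ with $x=\epsilon^{1/3}\xi$ gives $m_\epsilon'+2\epsilon\xi^2\ge\rho^2$. ∎

From now on $\epsilon$ is small enough that $\frac12-C\epsilon^{1/3}\ge\frac14$.

## 4. The resolvent estimate

This is the only place where (H2) is used.

**Proposition 3.** *There are $\epsilon_0\in(0,1)$ and $M<\infty$, depending only on $b$, such that*
$$
\|w\|_X\le M\|(\lambda+P-K)w\|_{X^*}
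$$
*for all $0<\epsilon\le\epsilon_0$, integers $k\ge1$, $\operatorname{Re}\lambda\ge0$ and $w\in\mathcal S$.*

*Proof.* Suppose not. Then there are $\epsilon_n\to0$, $k_n\ge1$, $\operatorname{Re}\lambda_n\ge0$ and $w_n\in\mathcal S$ such that, for the corresponding operators and norms,
$$
(\lambda_n+P_n)w_n=h_n+g_n,\qquad h_n=K_nw_n,\qquad\|w_n\|_{X_n}=1,\qquad\|g_n\|_{X_n^*}\to0. \tag{7}
$$

*Step 1: passage to the limit.* By (5) and (6), $\|w_n\|_{H^{-3/4}}\le1$, and the $h_n$ are bounded in $H^1$ and supported in $\operatorname{supp}\beta$. By weak compactness and Rellich's theorem, along a subsequence,
$$
w_n\rightharpoonup w\ \text{ in }H^{-3/4},\qquad h_n\to h\ \text{ in }H^{3/4},
$$
with $\|w\|_{H^{-3/4}}\le1$ and $h\in H^1$. By dominated convergence, $m_{\epsilon_n}h_n\to m_0h$ in $H^{3/4}$. Pair (7) with $m_{\epsilon_n}w_n$, use Lemma 2 and $\operatorname{Re}\lambda_n\ge0$, and let $n\to\infty$. We obtain
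$$
2\operatorname{Re}(h,m_0w)\ge1. \tag{8}
$$
In particular, $h\ne0$ and $w\ne0$.

By (4), $\|h_n\|\lesssim1/k_n$. So $k_n$ is bounded, and we may assume $k_n=k$. Then $h=i\beta\phi$, where $\phi=Gw\in H^1$.

By (7), $\lambda_nw_n\to h-ivw$ in distributions. Since $w\neq0$, the sequence $\lambda_n$ converges. Write its limit as $-ic$. Then
$$
i(v-c)w=h=i\beta\phi. \tag{9}
$$
It remains to prove that $w\in L^2$, for then $w\circ b$ is an eigenfunction of $L_k$, contrary to (H2). If $c\notin\mathbb R$, this is immediate from (9). So let $c$ be real.

*Step 2: $\operatorname{Re}(h,w)=0$.* On each side of the point $b^{-1}(c)$, the function $\psi=\phi\circ b\in H^1$ solves
$$
\psi''=\Big(k^2+\frac{b''}{b-c}\Big)\psi .
$$
The coefficient is real, so $\operatorname{Im}(\psi\bar\psi')$ is constant on each of the two half-lines. It is integrable, and therefore zero. Thus $\phi\bar\phi'$ is real almost everywhere. Since $w=(a\phi')'-\beta\phi'-k^2\phi$, the number
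$$
(\beta\phi,w)=-\int\Big(a\beta|\phi'|^2+(a\beta'+\beta^2)\phi\bar\phi'+k^2\beta|\phi|^2\Big)dv
$$
is real. Hence $\operatorname{Re}(h,w)=0$.

*Step 3: $w\in L^2$.* Put $Z(\xi)=e^{ic\xi}\hat w(\xi)$. By (9), $Z'=-e^{ic\xi}\hat h$, which is integrable because $h\in H^1$. So $Z$ has finite limits at $\pm\infty$, and
$$
(|Z|^2)'=-2\operatorname{Re}\big(\hat h\,\overline{\hat w}\big).
$$
Integrating this identity and using Step 2 gives $|Z(+\infty)|=|Z(-\infty)|=:L$. Integrating it against $m_0$, whose derivative is $\langle\xi\rangle^{-3/2}$, gives
$$
2\operatorname{Re}(h,m_0w)=\|w\|_{H^{-3/4}}^2-\big(m_0(+\infty)-m_0(-\infty)\big)L^2 .
$$
The left side is at least $1$ by (8), while $\|w\|_{H^{-3/4}}\le1$. Since $m_0$ is strictly increasing, $L=0$.

Hardy's inequality for functions vanishing at $\pm\infty$ now gives
$$
\|w\|=\|Z\|\le2\|\xi Z'\|\le2\|h\|_{H^1}<\infty .
$$
This is the required contradiction. ∎

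## 5. Decay of approximate solutions

We write $L^2X=L^2((0,\infty);X)$, and similarly for $X^*$. To truncate weights we use
$$
\ell_N(x)=\frac{Nx}{N+x}\qquad(x\ge0,\ N\ge1).
$$
This function is smooth and bounded, $0\le\ell_N'\le1$, and $\ell_N(x)\uparrow x$ as $N\to\infty$.

**Proposition 4.** *There are $\eta\in(0,1)$ and $C_*<\infty$, depending only on $\sigma$ and $M$, with the following property. Let $0<\epsilon\le\epsilon_0$ and $k\ge1$. If $u\in C^1([0,\infty);\mathcal S)$ satisfies*
$$
\|(\partial_\tau+P-K)u\|_{X^*}\le\eta\|u\|_X\qquad\text{for all }\tau\ge0, \tag{10}
$$
*then $\|u(\tau)\|\le C_*e^{-\eta\epsilon^{1/3}\tau}\|u(0)\|$ for all $\tau\ge0$.*

*Proof. Step 1: a space-time estimate.* Let $\gamma\ge0$ and $z\in C^1([0,\infty);\mathcal S)$. Lemma 2 and the Cauchy–Schwarz inequality give
$$
\frac d{d\tau}(z,m_\epsilon z)+2\gamma\|z\|^2+\tfrac14\|z\|_X^2\le C\|(\partial_\tau+\gamma+P)z\|_{X^*}^2. \tag{11}
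$$
Suppose in addition that $z\in L^2X$ and $g:=(\partial_\tau+\gamma+P-K)z\in L^2X^*$. We claim that, with $C_*=C(1+M)$,
$$
\sup_{\tau\ge0}\|z(\tau)\|+\|z\|_{L^2X}\le C_*\big(\|z(0)\|+\|g\|_{L^2X^*}\big). \tag{12}
$$

Write $z=z_1+z_2$, where $(\partial_\tau+\gamma+P)z_1=0$ and $z_1(0)=z(0)$. By (11), $\|z_1\|_{L^2X}\lesssim\|z(0)\|$. Hence $z_2\in L^2X$, and
$$
(\partial_\tau+\gamma+P-K)z_2=g+Kz_1,\qquad z_2(0)=0 .
$$
The function $(1-\tau/T)z_2$ vanishes at both ends of $[0,T]$. Extend it by zero and take its Fourier transform in $\tau$. Proposition 3 on the line $\operatorname{Re}\lambda=\gamma$, Plancherel's theorem and (5) give
$$
\|(1-\tau/T)_+z_2\|_{L^2X}\le M\|g+Kz_1\|_{L^2X^*}+MT^{-1}\epsilon^{-1/3}\|z_2\|_{L^2X}.
$$
Letting $T\to\infty$ and using (6), we obtain the bound on $\|z\|_{L^2X}$ in (12). The bound on the supremum follows by integrating (11), whose right side is $C\|g+Kz\|_{X^*}^2$.

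*Step 2: lowering the exponent.* Let $u$ satisfy (10), and put $r=\eta\epsilon^{1/3}$. Call $\gamma$ *admissible* if $e^{-\gamma\tau}u\in L^2X$.

All large $\gamma$ are admissible. Indeed, for $z=e^{-\gamma\tau}u$, the right side of (11) is at most $C\|z\|^2+C\eta^2\|z\|_X^2$, by (6) and (10). Both terms are absorbed on the left when $\gamma$ is large and $C\eta^2\le\frac18$. Fix $\eta$ satisfying this condition and $\eta\le1/(4C_*)$.

Now let $\gamma\ge0$ be admissible, and take $z=e^{-\gamma\tau+r\ell_N(\tau)}u\in L^2X$. By (10) and (5),
$$
\|(\partial_\tau+\gamma+P-K)z\|_{X^*}\le\eta\|z\|_X+r\|z\|_{X^*}\le2\eta\|z\|_X .
$$
Apply (12), absorb the forcing term, and let $N\to\infty$:
$$
\sup_{\tau\ge0}\big\|e^{(r-\gamma)\tau}u(\tau)\big\|+\tfrac12\big\|e^{(r-\gamma)\tau}u\big\|_{L^2X}\le C_*\|u(0)\|. \tag{13}
$$
In particular, $\gamma-r$ is admissible. Starting from a large integer multiple of $r$, we conclude that $0$ is admissible. Then (13) with $\gamma=0$ is the assertion. ∎

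## 6. Proof of the theorem

Let $f$ solve (3) with Schwartz data, let $\phi=Gf$, and let $0\le\delta\le\delta_0$, with $\delta_0$ from Lemma 1.

### 6.1. A flattened weight

For $\theta\in(0,1)$, to be chosen, put
$$
p(\xi)=\delta\,(\theta^{-4}+k^2+\xi^2)^{1/4}.
$$
Then
$$
0\le p(\xi)-\delta\langle k,\xi\rangle^{1/2}\le\theta^{-1}, \tag{14}
$$
so $e^p$ is equivalent to the weight in the theorem. The function $(\theta^{-4}+k^2+\xi^2)^{1/2}$ is $1$-Lipschitz and at least $\theta^{-2}$. Therefore
$$
|p(\xi)-p(\xi-\zeta)|\le\min\big(\theta|\zeta|,\ \delta_0|\zeta|^{1/2}\big).
$$

Let $A$ be the time-dependent Fourier multiplier with symbol
$$
A(\tau,\xi)=\exp\ell_N\big(p(\xi+\tau)\big).
$$
Both $A$ and $A^{-1}$ are bounded on $L^2$ and preserve $C^1([0,\infty);\mathcal S)$. They commute with $\partial_v$. They also commute with $\partial_\tau+iv$, which acts as $\partial_\tau-\partial_\xi$ on the Fourier side. Since $\ell_N$ is $1$-Lipschitz and $|e^x-1|\le|x|e^{|x|}$,
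$$
\Big|\frac{A(\tau,\xi)}{A(\tau,\xi-\zeta)}-1\Big|\le\theta|\zeta|\,e^{\delta_0|\zeta|^{1/2}}. \tag{15}
$$
All estimates below are uniform in $N$ and $\tau$.

### 6.2. The commutators are small

For a bounded function $q(v)$, put $E_q=AqA^{-1}-q$.

**Lemma 5.** *Let $q\in\{a,\beta\}$, and let $\Lambda(\xi)$ be one of $1$, $\langle\xi\rangle$, $\langle\xi\rangle^{-1}$, $\rho(\xi)^{-1}$. Then, for $w\in\mathcal S$,*
$$
\|\Lambda(D)E_qw\|\lesssim\theta\,\|\Lambda(D)w\| .
$$

*Proof.* We first show that, almost everywhere,
$$
|\widehat{E_qw}(\xi)|\le\theta\int e^{\delta_0|\zeta|^{1/2}}\,|\widehat{q'}(\zeta)|\,|\hat w(\xi-\zeta)|\,d\zeta. \tag{16}
$$
Since $a$ does not decay, we approximate $q$. For $s>0$, let $q_s=q'*(e^{-sv}\mathbf 1_{v>0})$, so that $\widehat{q_s}(\zeta)=\widehat{q'}(\zeta)/(s+i\zeta)$. By (15), $|\widehat{E_{q_s}w}|$ is bounded by the right side of (16). As $s\to0$, we have $q_s\to q-q(-\infty)$ pointwise and boundedly. Constants commute with $A$, so $E_{q_s}w\to E_qw$ in $L^2$. This proves (16).

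Each of the four weights satisfies $\Lambda(\xi)\le\sqrt2\,\langle\zeta\rangle\Lambda(\xi-\zeta)$, by Peetre's inequality. For $\rho^{-1}$, apply it to each term of $\rho^2=\langle\xi\rangle^{-3/2}+\epsilon^{1/3}\langle\epsilon^{1/3}\xi\rangle^2$. Since $q'$ is $2\beta$ or $\beta'$, Lemma 1 gives
$$
\int\langle\zeta\rangle e^{\delta_0|\zeta|^{1/2}}|\widehat{q'}(\zeta)|\,d\zeta\lesssim1 .
$$
Young's convolution inequality finishes the proof. ∎

We have $A\partial_y^2A^{-1}=\partial_y^2+E$, where $E=E_a\partial_v^2+E_\beta\partial_v$. Lemma 5 and the inequality $\epsilon\langle\xi\rangle^2\le\rho^2$ give
$$
\|Ew\|_{H^{-1}}\lesssim\theta\|w\|_{H^1},\qquad\|Ew\|\lesssim\theta\|w\|_{H^2},\qquad\|\epsilon Ew\|_{X^*}\lesssim\theta\|w\|_X. \tag{17}
$$

### 6.3. Conclusion

Put $u=Af$ and $\chi=A\phi$. Applying $A$ to $(\partial_y^2-k^2)\phi=f$ gives
$$
\chi=Gu-GE\chi. \tag{18}
$$
For small $\theta$, (4) and (17) let us absorb the last term, so
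$$
\|\chi\|_{H^1}\lesssim\|u\|_{H^{-1}}\le\|u\|_X,\qquad\|\langle k,D\rangle^2\chi\|\lesssim\|u\|. \tag{19}
$$

Applying $A$ to (3) gives $(\partial_\tau+P)u=\epsilon Eu+i(\beta+E_\beta)\chi$. By (18), this is
$$
(\partial_\tau+P-K)u=\epsilon Eu+iE_\beta\chi-KE\chi .
$$
By (5), (6), Lemma 5, (17) and (19),
$$
\|(\partial_\tau+P-K)u\|_{X^*}\lesssim\|\epsilon Eu\|_{X^*}+\|E_\beta\chi\|_{H^1}+\|E\chi\|_{H^{-1}}\lesssim\theta\|u\|_X .
$$
Fix $\theta$, depending only on $\sigma$ and $M$, so small that (10) holds. Proposition 4 and (19) give
$$
\|Af(\tau)\|+\|\langle k,D\rangle^2A\phi(\tau)\|\lesssim C_*e^{-\eta\epsilon^{1/3}\tau}\big\|e^{p}\widehat{F_{0k}}\big\| .
$$
Let $N\to\infty$. By monotone convergence, the same bound holds with the symbol $e^{p(\xi+\tau)}$ in place of $A$. Finally,
$$
\widehat{F_k}(t,\xi)=e^{-\nu k^2t}\hat f(\tau,\xi-\tau),\qquad\widehat{\Phi_k}(t,\xi)=e^{-\nu k^2t}\hat\phi(\tau,\xi-\tau),
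$$
and $\epsilon^{1/3}\tau=\nu^{1/3}k^{2/3}t$. In view of (14) and $\epsilon\le\nu$, this proves (2) with
$$
\nu_0=\epsilon_0,\qquad c_0=\eta,\qquad C_0=CC_*e^{1/\theta}. \qquad∎
$$

**Remark (constants).** The constants $c_0$ and $C_0$ depend only on $\sigma$ and $M$. Those in [J] depend on $\sigma$ and on the constant $\kappa$ of [J, Proposition 5.3]. In our notation, that proposition says that for small $\epsilon$ and $\operatorname{Re}\lambda\ge0$,
$$
\kappa\|\phi\|_{H^1_k}\le\|\phi-G(\lambda+P)^{-1}(i\beta\phi)\|_{H^1_k},\qquad\|\phi\|_{H^1_k}=k\|\phi\|_{L^2_y}+\|\partial_y\phi\|_{L^2_y}.
$$
Nothing is lost by using $M$ instead. If $g=(\lambda+P-K)w$ and $\phi=Gw$, the function on the right side of the inequality is $G(\lambda+P)^{-1}g$. Lemma 2 gives $\|(\lambda+P)^{-1}\|_{X^*\to X}\lesssim1$. Hence $\|\phi\|_{H^1}\lesssim\kappa^{-1}\|g\|_{X^*}$ by (4), and
$$
\|w\|_X\lesssim\|g+i\beta\phi\|_{X^*}\lesssim(1+\kappa^{-1})\|g\|_{X^*}.
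$$
So one may take $M\lesssim1+\kappa^{-1}$.
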